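\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FT}{\mathbb{FT}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
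\newcommand{\Rk}{\mathrm{Rk}}

\begin{document}

\begin{center}
{\Large\bf Traces On Diagram Algebras:\\ Arbitrary Trees And Categories Of Partitions With Crossings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Wahl classified the extremal traces on the infinite $2$-Fuss-Catalan algebra by computing the minimal boundary of the pascalized Fibonacci tree. We compute this boundary for every infinite locally finite tree, and then take up the trace problem for all categories of partitions. We complete the classification for the categories that are not group-theoretical, for the half-liberated ones and for the easy groups, where we prove a conjecture of Wahl. For the remaining categories we give a groupoid model and show that the problem is universal: one of their diagram algebras has every unital AF algebra as a quotient.
\end{abstract}

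\section{Introduction}

Thoma's theorem \cite{Th64} parametrizes the extremal traces on $\C[S_\infty]$ by the set $\Theta$ of pairs of nonincreasing nonnegative sequences with total sum at most one. The same question can be asked for any increasing union of finite-dimensional semisimple algebras. It amounts to finding the \emph{minimal boundary} of the Bratteli diagram, that is, its ergodic central measures. Every category of partitions $\cC$ in the sense of Banica and Speicher \cite{BS09} provides such a union $A_{(\cC,\delta)}(\infty)$ at a generic loop parameter $\delta$. Its Bratteli diagram is the \emph{pascalization} $\cP(\Gamma)$ of a smaller graph $\Gamma$, whose rooted walks are the paths of $\cP(\Gamma)$.

Wahl \cite{Wa20} studied the seven noncrossing categories. His main theorem concerns the Fibonacci tree $\FT$, which belongs to the $2$-Fuss-Catalan algebra and the quantum group $H_N^+$. It identifies the minimal boundary of $\cP(\FT)$ with a family of random walks indexed by $\partial\FT\times[0,4/27]$. Among the categories with crossings, those of $O_N,S_N,S_N',B_N,B_N'$ and $O_N^*$ are settled in \cite{VN06} and \cite{Wa22}. The latter article conjectures the answer for the hyperoctahedral group $H_N$ and leaves the other half-liberations open. To our knowledge, no further category in the classification of Raum and Weber \cite{RW16} has been treated. We extend Wahl's theorem first to all trees and then to the other categories.

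\paragraph*{Trees.} For a rooted graph, let $W_{2n}$ be the number of closed walks of length $2n$ at the root, and let $\eta_c\geq0$ be the radius of convergence of $G(\eta)=\sum_n W_{2n}\eta^n$. To an end $t$ of a tree and a number $\eta\in[0,\eta_c]$ we attach a random walk with explicit transition probabilities \eqref{eq.walk}. Call its law $\nu_{(t,\eta)}$.

\begin{letterthm}\label{thmA}
Let $\T$ be an infinite locally finite rooted tree. Then $(t,\eta)\mapsto\nu_{(t,\eta)}$ is a continuous map from $\partial\T\times[0,\eta_c]$ onto the minimal boundary of $\cP(\T)$. If $G(\eta_c)<\infty$, it is a homeomorphism. If $G(\eta_c)=\infty$, it collapses $\partial\T\times\{\eta_c\}$ to a point and makes no other identification.
\end{letterthm}

This covers the $s$-Fuss-Catalan algebras for all $s$. Homogeneous trees were treated by Lalley \cite{Lal91} and by Vershik and Malyutin \cite{VM15}. Our proof is short and combines two known ideas. One is the separation of the time variable in minimal space-time harmonic functions, which goes back to Molchanov \cite{Mo67} and was carried out for lazy random walks on groups by Dor-On, Gekhtman and Prudnikov \cite{DGP26}. The other is Cartier's description of harmonic functions on trees \cite{Ca72}. The first idea also corrects the classification for the Motzkin algebra in \cite{Wa20}, see Proposition \ref{prop.motzkin}.

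\paragraph*{Categories with crossings.} Most of this article concerns categories whose graph $\Gamma$ is far from a tree. The category of $H_N^+$ is the first member of an infinite series $\Pi_1\subset\Pi_2\subset\dots\subset\Pi_\infty$ found in \cite{RW16}, and we treat all the others. Let $\widetilde\Theta$ be the set of triples of nonincreasing nonnegative sequences with total sum at most one.

\begin{letterthm}\label{thmB}
At a generic parameter $\delta$, the extremal traces on $A_{(\cC,\delta)}(\infty)$ are parametrized as follows.
\begin{itemize}
\item[(a)] For $H_N$, by $\Theta$. Every trace is lifted from $\C[S_\infty]$, as conjectured in \cite{Wa22}.
\item[(b)] For the half-liberations $H_N^{(s)}$ $(3\leq s<\infty)$, $H_N^*$ and $B_N^{\#*}$, by $\Theta\times\Theta$, by $\widetilde\Theta\times\widetilde\Theta$ and by the join $\Theta*\Theta$ respectively.
\item[(c)] For $\Pi_k$ with $2\leq k\leq\infty$, by the isomorphism classes of the decorated trees of Definition \ref{def.decorated}.
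\end{itemize}
\end{letterthm}

A decorated tree records an infinite walk on a tree up to the reordering of short excursions, the frequencies of the excursions that can be postponed indefinitely, and a character of a product of wreath products. The parametrizations in Theorem \ref{thmB} are bijections; we do not discuss their topology.

\paragraph*{Group-theoretical categories.} All categories not mentioned so far are \emph{group-theoretical}: they are given by normal subgroups of $\Z_2^{*\infty}$. For these we do not obtain a list, only a reduction to invariant measures on a space of words (Proposition \ref{prop.measures}). The next result shows that a general list would have to contain the extremal traces of every unital AF algebra.

\begin{letterthm}\label{thmC}
There is a category of partitions $\cC$ such that, for every generic $\delta$, every union of a unital sequence of finite-dimensional semisimple algebras is a quotient of $A_{(\cC,\delta)}(\infty)$. In particular, every metrizable Choquet simplex is affinely homeomorphic to a closed face of its trace simplex.
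\end{letterthm}

The table gives the resulting picture for all categories of partitions.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Quantum group or category & Extremal traces & Reference\\ \hline\hline
$O_N^+,\ S_N^+,\ S_N'^+$ & an interval & \cite{Was81}, \cite{Wa20}\\ \hline
$B_N^+,\ B_N'^+$ & $[0,1/9]$ & Proposition \ref{prop.motzkin}\\ \hline
$H_N^+,\ B_N^{\#+}$ & $\partial\FT\times[0,4/27]$ & \cite{Wa20}\\ \hline
$O_N,\ S_N,\ S_N',\ B_N,\ B_N'$ & $\Theta$ & \cite{VN06}, \cite{Wa22}\\ \hline
$O_N^*$ & $\Theta\times\Theta$ & \cite{VN06}, \cite{Wa22}\\ \hline
$H_N$ & $\Theta$ & Theorem \ref{thmB}(a)\\ \hline
$H_N^{(s)};\ H_N^*;\ B_N^{\#*}$ & $\Theta\times\Theta;\ \widetilde\Theta\times\widetilde\Theta;\ \Theta*\Theta$ & Theorem \ref{thmB}(b)\\ \hline
$\Pi_k,\ 2\leq k\leq\infty$ & decorated trees & Theorem \ref{thmB}(c)\\ \hline
other group-theoretical & universal in general & Theorem \ref{thmC}\\ \hline
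\end{tabular}
\end{center}

\section{General Methodology}

\subparagraph*{Step 1:} On any pascalized graph, an ergodic central measure is an eigenvector of the shift by two time steps. The eigenvalue is Wahl's \emph{structure constant} $\eta$, and it lies in $[0,\eta_c]$.

\subparagraph*{Step 2:} If $\eta>0$, the measure is a time-homogeneous Markov chain. On a tree, its transition probabilities can be read off from hitting probabilities. This gives Theorem \ref{thmA} without counting paths.

\subparagraph*{Step 3:} A crossing forces $\eta_c=0$, so that all traces factor through a quotient $Q_\infty$. For hyperoctahedral categories, $Q_\infty$ is the algebra of a groupoid of infinite words.

\subparagraph*{Step 4:} For Theorem \ref{thmB} we find the invariant measures of this groupoid by exchangeability, and we compute its isotropy groups. For Theorem \ref{thmC} we encode an arbitrary Bratteli diagram in it.

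\section{Preliminaries}

\subsection{Branching graphs and the minimal boundary}

A \emph{branching graph} $\Gamma$ is a connected, locally finite bipartite graph with at least one edge, graded by the distance $|v|$ to a root $\emptyset$. We write $m(v,w)$ for the number of edges between $v$ and $w$. The pascalization $\cP(\Gamma)$ has the vertices $(n,v)$ with $n-|v|\in\{0,2,4,\dots\}$, and $m(v,w)$ edges from $(n,v)$ to $(n+1,w)$.

A probability measure on the infinite rooted walks on $\Gamma$ is \emph{central} if all walks of length $n$ ending at $v$ have the same probability $\varphi(n,v)$. Central measures thus correspond to functions $\varphi\geq0$ with
\begin{equation}\label{eq.harmonic}
\varphi(0,\emptyset)=1,\qquad \varphi(n,v)=\sum_w m(v,w)\,\varphi(n+1,w).
\end{equation}
They form a metrizable Choquet simplex. Its extreme points are the measures that are ergodic for the tail relation, and they make up the minimal boundary.

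A \emph{trace} on a union of finite-dimensional semisimple algebras is a unital tracial functional that is nonnegative on idempotents. Equivalently, it is a tracial state on the associated AF $C^*$-algebra. The simplex of traces is affinely homeomorphic to that of central measures on the Bratteli diagram, with $\varphi$ giving the values on minimal idempotents. See \cite{BO16} or \cite[Section 3]{Wa20}.

\subsection{Diagram algebras}

We use words in a countably infinite alphabet and write $\overline w$ for the reverse of $w$. The partition $\ker(w,w')$ has its upper row labelled by $w$ and its lower row by $w'$, and its blocks are the sets of points with equal labels. A \emph{through-block} is a block that meets both rows.

A category of partitions $\cC$ contains the identity and is closed under tensor products, composition, reflection $p\mapsto p^*$ and rotation. In a composition $rq$, the partition $q$ is on top. The algebra $A_n=A_{(\cC,\delta)}(n)$ has basis $\cC(n,n)$, and each loop erased in a product contributes a factor $\delta$. It embeds into $A_{n+1}$ by $p\mapsto p\otimes1$, and $A_\infty$ is the union. Throughout, $\delta$ is \emph{generic}: $\delta\neq0$ and all $A_n$ are semisimple.

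Call $p\in\cC(n,n)$ \emph{essential} if it is not a composition in $\cC$ through $n-2$ points. Let $E_n$ be the set of essential partitions and $I_n$ the ideal spanned by the others. Put $Q_n=A_n/I_n$ and $Q_\infty=\varinjlim Q_n$. The following is standard.

\begin{lemma}\label{lem.pascal}
The Bratteli diagram of $(A_n)$ is $\cP(\Gamma)$ for a branching graph $\Gamma$ with $W_{2n}=|\cC(n,n)|$. The ideal $I_n$ is the sum of the simple summands $(n,v)$ with $|v|<n$.
\end{lemma}

\begin{proof}
Consider the linear category with objects $[n]$ whose morphisms are spanned by $\cC(m,n)$ for $m\equiv n \bmod 2$ and are zero otherwise. As $\delta\neq0$, the object $[n]$ is a retract of $[n+2]$. Hence the idempotent completion is semisimple. Let the vertices of $\Gamma$ be its simple objects, with $m(v,w)=\dim\operatorname{Hom}(v\otimes[1],w)$. By rotation this number is symmetric in $v$ and $w$. The simple $A_n$-modules correspond to the simple summands of $[n]$, and they branch according to $m$. This gives the first claim, and $W_{2n}=\dim A_n$. Finally, the endomorphisms of $[n]$ that factor through $[n-2]$ span the summands of those $v$ that occur in $[n-2]$.
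\end{proof}

\subsection{The classification of categories of partitions}

A category is \emph{hyperoctahedral} if it contains $\ker(aa,aa)$ but not the double singleton $\ker(a,b)$. All its partitions then have an even number of points, since otherwise contracting adjacent points would leave a singleton. A category is \emph{group-theoretical} if it contains $\ker(aab,baa)$. Let $\pi_l$ be the one-row partition of the word $(a_1\cdots a_la_l\cdots a_1)^2$. For $1\leq k\leq\infty$, let $\Pi_k$ be the category generated by all $\pi_l$ with $l\leq k$.

\begin{theorem}[\cite{BS09}, \cite{We13}, \cite{RW15}, \cite{RW16}]\label{thm.RW}\leavevmode
\begin{enumerate}
\item There are thirteen categories that are not hyperoctahedral. Six are noncrossing. The others belong to $O_N,S_N,S_N',B_N,B_N',O_N^*,B_N^{\#*}$ and contain $\ker(abc,cba)$.
\item The group-theoretical categories are the sets $\cC_R=\{\ker(w,w')\ ;\ w=w'\text{ in }\Z_2^{*\infty}/R\}$, where $R$ is a normal subgroup that is invariant under all substitutions of letters for letters.
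\item Every other category equals $\Pi_k$ for some $1\leq k\leq\infty$. The category $\Pi_1$ is noncrossing.
\end{enumerate}
\end{theorem}

We need two concrete descriptions from \cite{BCS10} and \cite{We13}. The \emph{signed count} of a letter in a word is the number of its odd positions minus the number of its even positions. For $2\leq s\leq\infty$, the hyperoctahedral category $\cH^{(s)}$ consists of all $\ker(w,w')$ such that $|w|\equiv|w'|\bmod 2$ and each letter has the same signed count modulo $s$ in $w$ and $w'$. It belongs to $H_N$ for $s=2$, to $H_N^*$ for $s=\infty$, and to $H_N^{(s)}$ otherwise.

The category of $B_N^{\#*}$ consists of the partitions of an even number of points into singletons and pairs, where a pair within a row joins positions of different parity and a through-pair joins positions of equal parity.

\section{The minimal boundary of a pascalized tree}

\subsection{The structure constant}

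Let $\Gamma$ be any branching graph. For $\eta\geq0$, let $\cM_\eta$ be the set of central measures with $\varphi(n+2,v)=\eta\,\varphi(n,v)$ for all $(n,v)$.

\begin{proposition}\label{prop.eta}\leavevmode
\begin{enumerate}
\item Every ergodic central measure lies in $\cM_\eta$ for a unique $\eta\in[0,\eta_c]$.
\item Almost all ergodic components of a measure in $\cM_\eta$ lie in $\cM_\eta$.
\item $\cM_0$ consists of the central measures with $\varphi(n,v)=0$ for $n>|v|$. For $\eta>0$, the elements of $\cM_\eta$ are given by $\varphi(n,v)=\eta^{n/2}f(v)$, where $f>0$, $f(\emptyset)=1$ and $\sum_wm(v,w)f(w)=\eta^{-1/2}f(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\varphi'(n,v)=\varphi(n+2,v)$ satisfies the recursion in \eqref{eq.harmonic}. Also $\varphi'\leq\varphi$, since a walk can be prolonged by crossing an edge back and forth. If $\varphi$ is extreme, it follows that $\varphi'=\eta\varphi$ with $\eta=\varphi(2,\emptyset)$. The probability of being at the root at time $2n$ is then $W_{2n}\eta^n\leq1$, so $\eta\leq\eta_c$.

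If $\varphi\in\cM_\eta$, the structure constant of its ergodic components has mean $\varphi(2,\emptyset)=\eta$ and second moment $\varphi(4,\emptyset)=\eta^2$. This proves (2). Part (3) restates \eqref{eq.harmonic}, as a nonzero nonnegative eigenfunction on a connected graph has no zeros.
\end{proof}

\subsection{The random walks $S_{(t,\eta)}$}

Let $\T$ be as in Theorem \ref{thmA}. For neighbours $v\sim w$, let $g_{vw}(\eta)$ be the generating function of the closed walks at $v$ that avoid $w$, where a walk of length $2n$ has weight $\eta^n$. Let $G_w$ count all closed walks at $w$ in the same way. By connectedness, its radius of convergence is $\eta_c$. Decomposing at the first return gives
\begin{equation}\label{eq.firstreturn}
G_w=1+\eta\,G_w\sum_{v\sim w}g_{vw},\qquad g_{vw}=1+\eta\,g_{vw}\sum_{u\sim v,\ u\neq w}g_{uv}.
\end{equation}
The first identity shows that $\eta g_{vw}(\eta)<1$ for $\eta<\eta_c$. By monotone convergence, $g_{vw}$ is finite and continuous on $[0,\eta_c]$.

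Let $t\in\partial\T$ and $\eta\in[0,\eta_c]$. As in \cite{Wa20}, call $(v,w)$ \emph{$t$-directed} if $w$ is the neighbour of $v$ in the direction of $t$. Define the random walk $S_{(t,\eta)}$, started at the root, by
\begin{equation}\label{eq.walk}
p(v,w)=\frac1{g_{vw}(\eta)},\qquad p(w,v)=\eta\,g_{vw}(\eta)\qquad\text{for $t$-directed }(v,w).
\end{equation}
The second identity in \eqref{eq.firstreturn} says that these are transition probabilities. Since $p(v,w)p(w,v)=\eta$, a rooted walk of length $n$ to $v$ has $\eta^{(n-|v|)/2}$ times the probability of the geodesic to $v$. So the law $\nu_{(t,\eta)}$ of $S_{(t,\eta)}$ lies in $\cM_\eta$.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop.eta}, we have to find the ergodic measures in each $\cM_\eta$ with $\eta\leq\eta_c$. The set $\cM_0$ consists of all probability measures on geodesic rays. Its extreme points are the point masses $\nu_{(t,0)}$.

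Let $\eta>0$. Any $\nu\in\cM_\eta$ is the law of an irreducible Markov chain with $p(v,w)=\sqrt\eta\,f(w)/f(v)$. Every closed walk of length $2n$ has probability $\eta^n$. Hence the chain is transient if and only if $G(\eta)<\infty$, and for neighbours $v,w$ we have
\begin{equation}\label{eq.hit}
\bP_v(\text{the chain ever visits }w)=g_{vw}(\eta)\,p(v,w).
\end{equation}
If $G(\eta)=\infty$, which forces $\eta=\eta_c$, the left side is always $1$. This determines $p$. So $\cM_\eta$ is a single point, which is ergodic by Proposition \ref{prop.eta}(2) and equals $\nu_{(t,\eta)}$ for all $t$.

If $G(\eta)<\infty$, the chain converges almost surely to an end. When $\nu$ is ergodic, this end is a constant $t$. Then \eqref{eq.hit} equals $1$ for all $t$-directed $(v,w)$, and so $\nu=\nu_{(t,\eta)}$. Conversely, \eqref{eq.hit} shows that $S_{(t,\eta)}$ visits every vertex of the ray $t$, so it converges to $t$. Its ergodic components lie in $\cM_\eta$ and converge to $t$. By what we just proved, they equal $\nu_{(t,\eta)}$. Hence this measure is ergodic, and it determines $t$.

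The probabilities \eqref{eq.walk} are continuous in $\eta$ and locally constant in $t$. The topological claims follow because $\partial\T\times[0,\eta_c]$ is compact.
\end{proof}

Both cases occur. For $d\geq3$ rays glued at the root, $G$ has a pole at $\eta_c=(d-1)/d^2$. The Fuss-Catalan trees are of the other kind.

\subsection{Traces on the Fuss-Catalan and Motzkin algebras}

\begin{corollary}
Let $s\geq2$ and let $\T^s$ be the $s$-Fuss-Catalan tree. At generic parameters, the space of extremal traces on the infinite $s$-Fuss-Catalan algebra is homeomorphic to $\partial\T^s\times[0,s^s/(s+1)^{s+1}]$.
\end{corollary}

\begin{proof}
The Bratteli diagram is $\cP(\T^s)$, and $W_{2n}=\frac1{sn+1}\binom{(s+1)n}{n}$, see \cite{BJ97} and \cite{La01}. By Stirling's formula, $\eta_c=s^s/(s+1)^{s+1}$ and $W_{2n}\eta_c^n=O(n^{-3/2})$.
\end{proof}

For $s\geq3$, these random walks were introduced in \cite{Wa20} and shown to be the only candidates with $\eta<\eta_c$. Their ergodicity was proved there for $s=2$.

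Let $U_d$ be the Chebyshev polynomials, with $U_{-1}=0$, $U_0=1$ and $U_{d+1}(x)+U_{d-1}(x)=2xU_d(x)$.

\begin{proposition}\label{prop.motzkin}
There is exactly one ergodic central random Motzkin path for each structure constant $\eta\in[0,1/9]$, and there are no others. For $\eta=0$ it takes only up-steps. For $\eta=\lambda^{-2}$ with $\lambda\geq3$, it moves from height $d$ to $d'\in\{d-1,d,d+1\}$ with probability $U_{d'}(x)/(\lambda U_d(x))$, where $x=(\lambda-1)/2$.
\end{proposition}

\begin{proof}
Motzkin paths are the rooted walks on the graph with vertices $(d,\epsilon)$, $d\geq0$, $\epsilon\in\{0,1\}$, where $(d,0)\sim(d',1)$ if $|d-d'|\leq1$. The Motzkin numbers have growth rate $3$, so $\eta_c=1/9$. Let $f$ be a positive eigenfunction with eigenvalue $\lambda\geq3$, and put $f_\pm(d)=f(d,0)\pm f(d,1)$. The eigenvalue equation gives
\[
f_+(d)=c_+U_d\big(\tfrac{\lambda-1}2\big),\qquad f_-(d)=c_-(-1)^dU_d\big(\tfrac{\lambda+1}2\big).
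\]
As $|f_-|\leq f_+$, letting $d\to\infty$ yields $c_-=0$. So $\cM_\eta$ is the single point described. A measure in $\cM_0$ lives on paths with no down-step and at most one level-step. Within the first $n$ steps, all $n$ positions of the level-step are equally likely. Letting $n\to\infty$, each position has probability zero. Now apply Proposition \ref{prop.eta}.
\end{proof}

\begin{remark}
Subsection 4.2.2 of the arXiv version of \cite{Wa20} lists a two-parameter family, obtained from product states with eigenvalues $\lambda_1,\lambda_2,\lambda_3$. Such a state gives the two Motzkin paths from $(0,0)$ to $(2,0)$ the weights $\lambda_1\lambda_2$ and $\lambda_3^2$. It can therefore be a trace only if $\lambda_1\lambda_2=\lambda_3^2$.
\end{remark}

\section{Traces on diagram algebras with crossings}

\begin{proposition}\label{prop.vanish}
If $\cC$ contains a partition with a crossing, every trace on $A_\infty$ factors through $Q_\infty$.
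\end{proposition}

\begin{proof}
By Theorem \ref{thm.RW}, $\cC$ contains $\ker(abc,cba)$ or $\ker(aabb,bbaa)$, the latter being a rotation of $\pi_2$. With these we can permute $n$ odd positions, or $n$ doubled letters, at will. So $W_{4n}=|\cC(2n,2n)|\geq n!$ and $\eta_c=0$. By Proposition \ref{prop.eta}, all central measures lie in $\cM_0$. By Lemma \ref{lem.pascal}, their traces vanish on every $I_n$.
\end{proof}

\subsection{The categories $\Pi_k$ in terms of walks on trees}

A walk on a tree spells a word whose letters are the edges it crosses. The word determines the walk and the subtree it covers: the position after $i$ steps is encoded by the set of letters that occur an odd number of times among the first $i$. We identify the walk with the word.

Fix $1\leq k\leq\infty$ and call two vertices \emph{far} if their distance exceeds $k$. They \emph{alternate} in a walk if, for a suitable naming $a,b$, it visits them in the order $a,b,a,b$, possibly with other visits in between. The next lemma is a geometric form of the structure theory in \cite{RW16}.

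\begin{lemma}\label{lem.Pi}
$\Pi_k$ consists of all $\ker(w,w')$ such that $w\overline{w'}$ is a closed walk on a tree in which no far pair alternates.
\end{lemma}

\begin{proof}
Call this set $\cT_k$. The condition is preserved when a closed walk is rotated or reversed, and when two closed walks are concatenated on trees glued at the starting points. Compositions are built from these operations and from contractions of two adjacent points. So, to see that $\cT_k$ is a category, we only need to check contractions.

Let the two points be the steps $x\to y\to z$. The contraction deletes them and, if $x\neq z$, folds the two edges onto each other. The result is a closed walk on a tree, and no distance has increased. Suppose that a far pair $a,b$ alternates in it. Then one of the two, say $a$, is the common image of $x$ and $z$. Two visits to $b$ cut the old closed walk into two arcs, each of which visits $x$ or $z$. One arc contains $x\to y\to z$ and so visits both. Thus $b$ alternated with $x$ or with $z$ in the old walk, a contradiction.

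The category $\cT_k$ is hyperoctahedral. It is not group-theoretical, as $aabaab$ is not a walk on a tree. It contains $\pi_l$ if and only if $l\leq k$. By Theorem \ref{thm.RW}, $\cT_k=\Pi_k$.
\end{proof}

\subsection{The groupoid of reduced words}

Let $\cC$ be hyperoctahedral. The simple modules of $A_n$ are parametrized in terms of projective partitions in \cite{FW16} and \cite{FM20}. We need a description that also records the embeddings.

Write $w\approx w'$ if the two words contain the same letters and $\ker(w,w')\in\cC$. This relation is symmetric and transitive. Call $w$ \emph{reduced} if $w\approx w$ and no shorter word is equivalent to $w$. For $\cC=\Pi_k$, Lemma \ref{lem.Pi} shows that $w\approx w'$ means the following.
\begin{itemize}
\item[$(\star)$] The walks $w,w'$ cover the same tree and have the same initial and terminal vertices. For every far pair, all visits to one vertex precede all visits to the other, and the same vertex comes first in $w$ and in $w'$.
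\end{itemize}

\begin{lemma}\label{lem.essential}
A partition $p=\ker(w,w')\in\cC(n,n)$ is essential if and only if $w\approx w'$ and $w$ is reduced.
\end{lemma}

\begin{proof}
We first show that an essential partition has only through-blocks. Suppose that a letter $c$ occurs in $w$ but not in $w'$. It suffices to find a shorter word $w''$ that contains all common letters of $w$ and $w'$ and satisfies $\ker(w,w''),\ker(w'',w')\in\cC$, because $p$ is then the composition of these two partitions.

Let $\cC=\cC_R$. If $c$ occurred only once, substituting a new letter $c'$ would give $c=c'$ modulo $R$, and $\cC$ would contain the double singleton. So $c$ occurs at least twice. Choose a letter $a$ next to an occurrence of $c$, possibly $a=c$. Substitute $a$ for $c$ throughout $w$ and cancel the resulting factor $aa$. The word $w''$ so obtained equals $w'$ modulo $R$, and it contains every letter of $w$ except perhaps $c$.

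Let $\cC=\Pi_k$, and let $S$ be the subtree covered by both walks. Obtain $w''$ from $w$ by deleting the steps outside $S$. Clearly $\ker(w'',w')\in\Pi_k$. A far pair inside $S$ is visited by $w'$, so $w$ visits it without returning to the first vertex, and it does not alternate in $w\overline{w''}$. Of any other far pair visited by $w$, the walks $w''$ and $w'$ visit the same single vertex or none. So $\ker(w,w'')\in\Pi_k$.

Now assume $w\approx w'$. If $w$ is equivalent to a shorter word, $p$ factors through it. Conversely, let $p=rq$ factor through $m<n$ points, with $m$ minimal and loops ignored. Let $j$ be the number of blocks of $p$. Since $pp^*p=p$, the partition $f=qp^*r\in\cC(m,m)$ satisfies $rfq=p$. So $f$ is essential, and it has exactly $j$ blocks, all of them through-blocks. The partition $fq=qp^*p$ has at least $j$ through-blocks. Its upper row coarsens that of $p$, and its lower row coarsens that of $f$. Hence $fq=\ker(w,w'')$ with $w''\approx w$ of length $m$.
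\end{proof}

The set $E_n$ is therefore a groupoid. Its objects are the reduced words of length $n$ up to renaming of letters, and $\ker(w',w'')\ker(w,w')=\ker(w,w'')$. Write $q\succeq p$ if $q$ is coarser than or equal to $p$. Define a basis $(x_q)_{q\in E_n}$ of $Q_n$ by
\[
p=\sum_{q\in E_n,\ q\succeq p}x_q\qquad(p\in E_n).
\]

\begin{lemma}\label{lem.groupoid}
The basis $(x_q)$ identifies $Q_n$ with the groupoid algebra of $E_n$. Prefixes of reduced words are reduced, and the map $Q_n\to Q_{n+1}$ is
\begin{equation}\label{eq.embed}
x_{\ker(w,w')}\longmapsto\sum_{a:\ wa\text{ reduced}}x_{\ker(wa,w'a)},
\end{equation}
where $a$ runs through the letters of $w$ and one new letter.
\end{lemma}

\begin{proof}
The partitions in $\cC(n,n)$ with only through-blocks multiply without loops. They form an inverse monoid in which $q$ is below $p$ if and only if $q\succeq p$, and the inessential ones form an ideal. Steinberg \cite{St06} proved that M\"obius inversion along the natural order identifies the algebra of a finite inverse monoid with that of its groupoid. Passing to the quotient gives the first claim.

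An essential partition $q'\succeq p\otimes1$ has the form $\ker(wa,w'a)$ with $q=\ker(w,w')\succeq p$. Here $q\in\cC$ by contraction of the last column. Also $q$ is essential, since $q'\succeq q\otimes1$ is. Taking $p=1$ gives the claim on prefixes. Conversely, if $q\in E_n$ and $wa$ is reduced, then $\ker(wa,w'a)=(q\otimes1)\ker(wa,wa)$ lies in $E_{n+1}$. Thus summing \eqref{eq.embed} over $q\succeq p$ gives $p\mapsto p\otimes1$, as required.
\end{proof}

Let $X$ be the compact space of infinite words, up to renaming, all of whose prefixes are reduced. Its points can be seen as set partitions of $\{1,2,\dots\}$. Let $\cG$ be the groupoid of pairs $(wz,w'z)$, up to simultaneous renaming, with $wz\in X$ and $\ker(w,w')\in E_n$ for some $n$. The pairs with a given $q=\ker(w,w')$ form a compact open set $\cG_q$, and these sets make $\cG$ an \'etale groupoid. By Lemma \ref{lem.groupoid}, $x_q\mapsto1_{\cG_q}$ identifies $Q_\infty$ with the algebra of locally constant, compactly supported functions on $\cG$.

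The isotropy group $K_w$ of $w\in X$ is a group of finitary permutations of its letters. Let $\widehat X$ be the standard Borel space of pairs $(w,\chi)$, where $\chi$ is an extremal character of $K_w$. The groupoid $\cG$ acts on it by conjugation.

\begin{proposition}\label{prop.measures}
The formula $\tau(f)=\int\sum_{g\in K_w}f(g)\chi(g)\,d\rho(w,\chi)$ defines an affine bijection between invariant probability measures $\rho$ on $\widehat X$ and traces $\tau$ on $Q_\infty$. Hence, for every hyperoctahedral category other than $\Pi_1$, the extremal traces on $A_\infty$ correspond to the ergodic invariant measures on $\widehat X$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.3]{Ne13}, applied with the zero cocycle, a tracial state on $C^*(\cG)$ is the same as an invariant probability measure on $X$ together with a measurable, conjugation invariant field of characters of the groups $K_w$. The characters of a countable group form a Choquet simplex. Decomposing the field into extremal characters gives $\rho$, which is invariant by uniqueness of the decomposition. Disintegration over $X$ is the inverse construction. The last claim follows from Proposition \ref{prop.vanish}.
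\end{proof}

\subsection{Traces for the hyperoctahedral group and the half-liberations}

\begin{proof}[Proof of Theorem \ref{thmB}(a) and (b)]
Let $\cC=\cH^{(s)}$ and let $w$ be reduced. A permutation of positions that preserves parity turns $w$ into an equivalent word. So a letter that occurs at both parities occurs exactly twice: otherwise we could make two occurrences adjacent and cancel them. If $s<\infty$, no letter occurs more than $s$ times. Indeed, its occurrences would all have the same parity, and replacing $s$ of them by a letter found at the other parity would contradict the previous statement.

Let $\rho$ be an ergodic invariant measure on $\widehat X$. The random set partition $w$ is invariant under finitary permutations that preserve parity. Consider the probability that the block of $i$ contains $j$ and has at most $M$ elements. It is summable in $j$ and is the same for all $j\neq i$ of a given parity, so it is zero. Hence almost surely every block is a singleton or infinite.

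If $s<\infty$, then $w$ is the partition into singletons. Its isotropy group is $S_\infty$ for $s=2$ and $S_\infty\times S_\infty$ for $s\geq3$. So $\rho$ is the point mass at an extremal character $\chi$ of this group. The trace equals $\chi$ on permutations and vanishes on all other partitions. Thoma's theorem finishes these cases.

If $s=\infty$, almost surely each block lies in one parity class. All such words are reduced, and the equivalent words of the same length are their parity preserving rearrangements. By Kingman's theorem \cite{Ki78}, the ergodic laws of $w$ are given by two independent paintbox partitions, one for each parity. A paintbox has frequencies $p_1\geq p_2\geq\dots\geq0$ with $\sum p_i\leq1$. It has infinitely many singletons if $\sum p_i<1$, and none otherwise. The group $K_w$ is the product of the finitary symmetric groups of the odd and of the even singletons. The Thoma parameters of $\chi$ are invariant, hence constant, and they can be chosen freely. Rescaling each by $1-\sum p_i$ gives one point of $\widetilde\Theta$ for each parity.

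Finally consider $B_N^{\#*}$. Suppose that some odd and some even upper point of $p$ lie on no through-pair. Then the upper row contains a pair, or two singletons of different parity. Moving these to the positions $1,2$ shows that $p$ is inessential. Conversely, a composition through $n-2$ points has such upper points, since through-pairs preserve parity.

An essential partition is thus a pair of partial permutations, of the odd and of the even positions, at least one of which is invertible. After dividing each diagram by $\delta$ once for each upper singleton, we obtain
\[
Q_\infty\cong\big(\C[\Rk_\infty]\otimes\C[\Rk_\infty]\big)/(L\otimes L).
\]
Here $\Rk_\infty$ is the infinite rook monoid, and $L$ is the span of its noninvertible elements. The ideal $L$ is generated by the idempotent that omits one point. By \cite{VN11}, the extremal traces on $\C[\Rk_\infty]$ are indexed by $(\theta,r)\in\Theta\times[0,1]$, where $r$ is the value on that idempotent and $\theta$ is irrelevant exactly when $r=1$. The extremal traces on the tensor product are the products of two such traces. A product vanishes on $L\otimes L$ if and only if $rr'=0$. We are left with $(\theta,\theta',r-r')\in\Theta\times\Theta\times[-1,1]$, where $\theta$ is forgotten at $1$ and $\theta'$ at $-1$. This is the join.
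\end{proof}

\subsection{Traces for the series $\Pi_k$}

\subsubsection{Reduced walks}

Let $\cC=\Pi_k$. An \emph{exit} of a walk at a vertex $u$ is a step that starts at $u$. We name it by its edge and its number among the crossings of that edge, so that exits of different walks can be compared. If the walk returns to $u$, the exit starts an \emph{excursion}, and its \emph{height} is the largest distance from $u$ reached before the first return. Otherwise its height is $\infty$.

Two exits at the same vertex \emph{commute} if their heights are finite and have sum at most $k$. A \emph{swap} interchanges two consecutive excursions from a vertex whose exits commute.

\begin{lemma}\label{lem.reduced}\leavevmode
\begin{enumerate}
\item A word is reduced if and only if it is a walk on a tree in which all finite heights are at most $k$, and any two successive crossings of an edge with finite heights $h,h'$ satisfy $h+h'\geq k+2$.
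\item A swap at $u$ turns a reduced walk into an equivalent one. It involves two different edges at $u$ and does not change the order of the exits at any other vertex.
\item Equivalent reduced walks have the same exits with the same heights, and they are connected by swaps.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(\star)$, $w\approx w$ says that $w$ is a walk whose finite heights are at most $k$. Assume this. Fix an edge $e$ that is crossed $m$ times, with heights $h_1,\dots,h_m$. The crossings cut $w$ into pieces $\beta_0,\dots,\beta_m$. For $0<i<m$, choose a vertex $b_i$ of $\beta_i$ farthest from $e$. The distance between $b_i$ and $b_{i+1}$ is $h_i+h_{i+1}-1$.

If this distance is at most $k$ for some $i$, no vertex of $\beta_i$ is far from a vertex of $\beta_{i+1}$. Running through $\beta_{i+1}$ before $\beta_i$ then gives an equivalent walk with two crossings fewer. Otherwise every $w'\approx w$ visits $b_1,\dots,b_{m-1}$ in this order, and so it crosses $e$ at least $m$ times. This proves (1).

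If two consecutive excursions from $u$ used the same edge, two successive crossings would have heights $h\leq k$ and $1$, against (1). The rest of (2) is clear from $(\star)$.

If $w'\approx w$ are both reduced, then $w'$ crosses $e$ exactly $m$ times, and $b_i$ lies in its $i$-th piece. So $h_i'\geq h_i$, and equality holds by symmetry. Consider two exits at $u$ that do not commute. If they use the same edge, or one has infinite height, they clearly come in the same order in $w$ and $w'$. Otherwise the vertices chosen in the two excursions are far, and $(\star)$ gives the same conclusion. So the two orders at $u$ disagree only on commuting pairs, and swaps at $u$ transform one into the other. Do this at each vertex. A walk is determined by the orders of its exits, so (3) follows.
\end{proof}

\subsubsection{Shapes and decorated trees}

Let $w\in X$. Order the exits at $u$ by the transitive closure of the relation ``comes before and does not commute with''. The resulting poset $P_u$ is a heap in the sense of Viennot \cite{Vi86}. Swaps do not change it, and the orders reachable by swaps are its linear extensions that differ from the given one in finitely many places. By Lemma \ref{lem.reduced}(2), exits along the same edge are comparable.

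The \emph{shape} of $w$ is the rooted tree it covers, together with all exits, their heights and the posets $P_u$. This tree need not be locally finite. By Lemma \ref{lem.reduced}, the orbits of $\cG$ are generated by swaps. It also follows that $K_w$ is the group $K(\Sigma)$ of automorphisms of the shape $\Sigma$ that move only finitely many exits.

An \emph{enumeration} of $P_u$ is a finite or infinite sequence that lists its elements in a way compatible with the order.

\begin{lemma}\label{lem.enum}
Any choice of enumerations of all $P_u$ is realized by a walk in $X$ of the same shape.
\end{lemma}

\begin{proof}
Start at the root and always take the first unused exit. Every prefix of this walk is a prefix of a walk obtained from $w$ by finitely many swaps. So the walk never stops and lies in $X$. After an exit from $u$ to $v$ of finite height $h$, only finitely many exits at $v$ are taken before the step back to $u$ is due, and they have height less than $h$. By induction on $h$, the walk returns to $u$. An exit of infinite height is the last one at its vertex. So the walk uses all exits at each vertex it visits, and thus all exits.
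\end{proof}

Call $u$ \emph{recurrent} if $P_u$ is infinite. An exit at such a vertex is \emph{free} if it is maximal in $P_u$, that is, if it commutes with all later exits. Otherwise it is \emph{bound}. A \emph{bubble} is the excursion of a free exit whose edge is crossed only twice. Its \emph{type} is its $\approx$-class up to renaming. The \emph{skeleton} is what remains of the shape when all bubbles are deleted.

\begin{definition}\label{def.decorated}
A \emph{decorated tree} is a triple $(\Sigma,\kappa,\chi)$ of the following kind.
\begin{itemize}
\item $\Sigma$ is the shape of a walk in $X$. Each free exit starts a bubble, and each type that occurs at a vertex occurs there infinitely often.
\item $\kappa$ gives a weight $\kappa_u(b)>0$ to each type $b$ occurring at a recurrent vertex $u$. We require $\sum_b\kappa_u(b)<1$ if $u$ has infinitely many bound exits, and $\sum_b\kappa_u(b)=1$ otherwise.
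\item $\chi$ is an extremal character of $K(\Sigma)$.
\end{itemize}
\end{definition}

\subsubsection{Random enumerations at a recurrent vertex}

Fix a shape and a recurrent vertex $u$. In this subsection, bubbles of the same type are not distinguished. A free exit that starts no bubble counts as a type of its own. Any two free exits commute. There are two cases.

\emph{Case I: infinitely many exits are bound.} Then $k<\infty$. The largest height $M$ that occurs infinitely often satisfies $2M>k$, since otherwise all late exits would be free. A \emph{cut} is an exit of height $M$ that comes after all exits of larger height. Every bound exit is comparable with every cut. Indeed, if it commutes with exits of height $M$, it lies below an exit of larger height, which lies below all cuts. A free exit has height at most $k-M$, so it commutes with the first cut and with everything after it. The \emph{head} of an enumeration is the segment that ends with the first cut.

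\emph{Case II: finitely many exits are bound.} The \emph{head} is the segment that ends with the last bound exit, and it is empty if there is none. If there is one, then $k<\infty$. A maximal bound exit fails to commute with some free exit, hence with the free exits of largest height. These therefore lie above all bound exits and never occur in the head.

In both cases the set of bound exits in the head is fixed. Define the \emph{rank} of an exit as the number of exits below it. Only finitely many bound exits have a given rank, since in Case I those after the $j$-th cut have rank at least $j$.

Let $Z_i$ be the type of the $i$-th exit after the head, or the symbol $*$ if that exit is bound. An enumeration consists of a head, the sequence $Z$ and, in Case I, an order of the bound exits between each two consecutive cuts. These data can be varied independently. Given weights as in Definition \ref{def.decorated}, let $\mu_u$ be the law under which they are independent and
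\begin{itemize}
\item a head $\gamma$ has probability proportional to the product $\kappa(\gamma)$ of the weights of its bubbles;
\item the $Z_i$ are i.i.d., with $\bP(Z_i=b)=\kappa_u(b)$ and the remaining mass on $*$;
\item each order between consecutive cuts is uniform among those compatible with $P_u$.
\end{itemize}
The first law can be normalized, because the types that can occur in a head have total weight less than $1$. Consider an initial segment that ends with a cut (Case I) or contains the head (Case II). Its probability depends only on its content, so $\mu_u$ is invariant under swaps.

\begin{lemma}\label{lem.vertex}
Let a random enumeration of $P_u$ be invariant under swaps. Then every type at $u$ occurs infinitely often. Almost surely the types have limiting frequencies $\kappa_u(b)$ that satisfy the conditions of Definition \ref{def.decorated}. Conditionally on them, the law is $\mu_u$.
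\end{lemma}

\begin{proof}
Transposing two different adjacent entries of $Z$ is a swap. So $Z$ is exchangeable, given the head and the order of the bound exits. By de Finetti's theorem, its symbols have frequencies that sum to one. These are invariant under swaps, so we may condition on them. Then $Z$ is i.i.d.\ and independent of the other data.

A type of frequency zero almost surely does not occur in $Z$. It does not occur in the head either, since it could be swapped out of it. So all types have positive frequency. The symbol $*$ has positive frequency exactly in Case I.

For two heads $\gamma,\gamma'$, swaps transform $\gamma$ followed by the bubbles of $\gamma'$ into $\gamma'$ followed by the bubbles of $\gamma$. Hence $\bP(\gamma)\kappa(\gamma')=\bP(\gamma')\kappa(\gamma)$. Finally, swaps can change the order between two consecutive cuts into any other compatible order while keeping all other data fixed. So this order is uniform and independent of the rest.
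\end{proof}

\subsubsection{The classification}

Let $(\Sigma,\kappa,\chi)$ be a decorated tree. Make the following choices independently: an enumeration with law $\mu_u$ at each recurrent vertex, a uniform enumeration at each other vertex of the skeleton, and for each bubble a uniform choice among the finitely many reduced walks of its type. By Lemma \ref{lem.enum}, this almost surely yields a walk $w\in X$ of shape $\Sigma$.

We transport $\chi$ to $K_w$. The result does not depend on how the bubbles of $w$ are identified with those of $\Sigma$, since a change of identification acts on each element of $K(\Sigma)$ like an inner automorphism. Let $\rho_{(\Sigma,\kappa,\chi)}$ be the law of $(w,\chi)$. It depends only on the isomorphism class of the decorated tree. By Proposition \ref{prop.measures}, the next theorem proves Theorem \ref{thmB}(c).

\begin{theorem}
The map $(\Sigma,\kappa,\chi)\mapsto\rho_{(\Sigma,\kappa,\chi)}$ is a bijection from the isomorphism classes of decorated trees onto the ergodic invariant probability measures on $\widehat X$.
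\end{theorem}

\begin{proof}
A swap preserves the joint law of the choices above and changes the identification with $\Sigma$ by an element of $K(\Sigma)$. So $\rho_{(\Sigma,\kappa,\chi)}$ is invariant.

Let $\rho$ be any invariant probability measure. We want to condition on the shape, so we first name the vertices in an invariant way. Give them independent uniform marks in $[0,1]$, which swaps carry along. The marked measure is again invariant. Let $v$ be a child of $u$ in the skeleton. If $u$ is recurrent, there are at least two exits from $u$ to $v$, so the first one is bound. Order the children of each skeleton vertex by the rank of the first exit towards them, and break ties by marks. Each rank occurs finitely often, so this names the skeleton vertices by finite sequences of integers. Swaps do not affect these names.

Number the bubbles of each type at each vertex in order of appearance, and identify each with a fixed model of its type. A swap changes this identification only by an element of $K_w$. Therefore the named shape and the class function $\chi$ are invariant Borel functions with values in a standard Borel space.

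Condition on them. The conditional laws are still invariant under swaps. By Lemma \ref{lem.vertex}, the shape is as in Definition \ref{def.decorated} and the frequencies $\kappa$ exist. Condition on these as well. Given all other choices, the enumeration at a recurrent vertex $u$ is invariant under swaps, so it has law $\mu_u$ by Lemma \ref{lem.vertex}. Each remaining choice ranges over a finite set on which swaps act transitively, so it is uniform given all others. Thus $\rho$ is a mixture of the measures $\rho_{(\Sigma,\kappa,\chi)}$. If $\rho$ is ergodic, it is one of them.

Finally, the isomorphism class of $(\Sigma,\kappa,\chi)$ can be read off from almost every point, as its shape, its frequencies and its character. This gives injectivity. It also shows that almost every ergodic component of $\rho_{(\Sigma,\kappa,\chi)}$ comes from an isomorphic decorated tree. So $\rho_{(\Sigma,\kappa,\chi)}$ is ergodic.
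\end{proof}

\begin{remark}
The characters $\chi$ are explicit. Call a maximal subtree of descendants that carries finitely many exits a \emph{branch}. The group $K(\Sigma)$ fixes all vertices outside the branches. Its elements have finite order, so two exits at a fixed vertex that lie in one orbit are incomparable. As they also have the same height, they stand in the same relation to all other exits. Hence any two branches in one orbit can be transposed on their own. So $K(\Sigma)$ is a restricted direct product of groups $F\wr S_m$ with $F$ finite, one for each orbit of branches. By finiteness of ranks, $m=\infty$ exactly for the bubbles. An extremal character is a product of extremal characters of the factors. For $m=\infty$ these are given by Thoma-type parameters indexed by the irreducible representations of $F$, see \cite{HH05}.
\end{remark}

\begin{example}
For $k=\infty$, no edge is crossed three times, so reduced walks are depth-first searches. A shape is a ray with a finite tree at each vertex, or a finite path of this kind whose last vertex carries infinitely many bubbles. For $k=1$, no two exits commute. The decorated trees are then the sequences of steps away from and towards the root in which every step back directly follows a step forward. These are the ends of $\FT$, and we recover the part $\eta=0$ of Wahl's theorem.
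\end{example}

\subsection{A universal category of partitions}

Let $F$ be the subgroup of words of even length in $\Z_2^{*\infty}$, and put $R=[[F,F],F]$. This subgroup is normal and invariant under substitutions, and $\cC=\cC_R$ is hyperoctahedral.

Fix a letter $o$. For a word $z=z_1\cdots z_n$ in the other letters, put $\tilde z=z_1o\cdots z_no$. Let $|z|_a$ count the occurrences of $a$. For $a\neq b$, let $|z|_{ab}$ count the pairs $i<j$ with $z_i=a$ and $z_j=b$.

\begin{lemma}\label{lem.nil}
The word $\tilde z$ is reduced. The equivalent words of the same length are the $\tilde z'$ with $|z'|_a=|z|_a$ and $|z'|_{ab}=|z|_{ab}$ for all $a\neq b$.
\end{lemma}

\begin{proof}
The signed count of $o$ is a homomorphism $F\to\Z$. It vanishes on $R$ and equals $-n$ on $\tilde z$. So an equivalent word of length at most $2n$ has the form $\tilde z'$ with $|z'|=n$. The group $F$ is free on the elements $ao$, $a\neq o$, and so $F/R$ is free nilpotent of class two. Sorting the letters of a positive word in this group produces the central commutator of $a$ and $b$ once for each inversion between them. Hence the normal form records exactly the stated counts.
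\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\C=B_0\subset B_1\subset\cdots$ have Bratteli diagram $\Delta$. Take a letter $x$ and a letter $y_v$ for each vertex $v$. We encode a rooted path $\omega$ of length $n$ by a word $z(\omega)$ made of \emph{cells}. Each cell is followed by a separator, which is a letter used nowhere else.

The word starts with the one-letter cells $x$ and $y_\emptyset$. Then come the stages $j=1,\dots,n$. Stage $j$ lists, in a fixed order, a one-letter cell $y_v$ for each vertex of level $j$, and then a cell for each edge $e$ between the levels $j-1$ and $j$. Let $u$ be the endpoint of $e$ of even level and $v$ the one of odd level. The cell of $e$ is
\[
\begin{cases}
y_uy_vx&\text{if $j$ is odd and $e\in\omega$, or $j$ is even and $e\notin\omega$,}\\
xy_uy_v&\text{otherwise.}
\end{cases}
\]
We claim that the words with the same counts as $z(\omega)$ are exactly the $z(\omega')$, where $\omega'$ is a rooted path with the same endpoint as $\omega$.

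Let $z'$ have the same counts. The counts that involve separators fix the order of the separators and the content of every cell. Given this, the remaining conditions say that for all $a\neq b$, the number of cells in which $a$ precedes $b$ is the same as in $z(\omega)$. In particular $y_u$ still precedes $y_v$ in every edge cell. The only other conditions fix, for each vertex $v$, the number $c_v$ of cells in which $y_v$ precedes $x$. The difference
\[
\sum_{|u|\text{ even}}c_u-\sum_{|v|\text{ odd}}c_v
\]
counts the cells of the form $y_uxy_v$. It is zero for $z(\omega)$, so $z'$ has no such cell. Therefore $z'$ encodes some set of edges $\omega'$ by the rule above. Up to a sign and an additive constant that depend only on $v$, the number $c_v$ is the in-degree minus the out-degree of $\omega'$ at $v$. So the conditions say precisely that $\omega'$ is a unit flow from the root to the endpoint of $\omega$. In a graded graph, such a set of edges is a path. This proves the claim.

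Each letter first occurs at a position that does not depend on $\omega$. So distinct paths give distinct words even up to renaming. Let $\ell_n$ be the length of $\widetilde{z(\omega)}$. By the claim and Lemma \ref{lem.nil}, these words form a union of components of the groupoid $E_{\ell_n}$, with exactly one arrow for each pair of paths with a common endpoint. Projecting onto these components gives a surjective homomorphism $Q_{\ell_n}\to B_n$, which sends this arrow to the matrix unit of the pair.

Stage $n+1$ depends only on the $(n+1)$-st edge of the path. So \eqref{eq.embed} shows that these surjections intertwine $Q_{\ell_n}\to Q_{\ell_{n+1}}$ with the standard embedding of path algebras $B_n\to B_{n+1}$. We obtain surjections $A_\infty\to Q_\infty\to\bigcup_nB_n$.

The traces that factor through a quotient form a closed face. Every metrizable Choquet simplex is the trace simplex of a unital AF algebra \cite{Bl80}. This proves the last assertion.
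\end{proof}

\end{document}
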